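\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[a4paper, total={6in, 9in}]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{A Subquadratic Bound in the Bar\'at-Thomassen Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every tree $T$ on $m$ edges there is a least integer $k_T$ such that all $k_T$-edge-connected graphs of size divisible by $m$ decompose into copies of $T$. This was conjectured by Bar\'at and Thomassen and proved by Bensmail, Harutyunyan, Le, Merker, and Thomass\'e. The best published bound on $k_T$ that holds for all trees is exponential in $m$. We prove that $k_T=O(m^{3/2}\log^3 m)$.
\end{abstract}

\section{Introduction}

Graphs are finite and simple, unless we call them multigraphs. For a set $S$ of vertices of $G$, we write $e_G(S)$ for the number of edges inside $S$ and $d_G(S)$ for the number of edges with exactly one end in $S$. If $\sigma$ is a function on the vertices, then $\sigma(S)$ is its sum over $S$. Logarithms are natural unless a base is shown.

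Let $T$ be a tree on $m$ edges. A \emph{$T$-decomposition} of $G$ is a partition of $E(G)$ into copies of $T$. Bar\'at and Thomassen~\cite{BT06} related such decompositions to Tutte's 3-flow conjecture, and conjectured that high edge-connectivity leaves divisibility as the only obstruction. After work on special trees, including Thomassen's solution for stars~\cite{Tho12}, their conjecture was confirmed in full.

\begin{theorem}[\cite{BHLMT17}]\label{thm:BT}
For every tree $T$ on $m$ edges there is an integer $k_T$ such that every $k_T$-edge-connected graph of size divisible by $m$ has a $T$-decomposition.
\end{theorem}

From now on $k_T$ is the least such integer. How large is it? For $m\ge3$ we have $k_T\ge m-1$, as shown by $K_m$ for odd $m$ and by $K_m$ minus a perfect matching for even $m$. For stars, $k_T$ is linear in $m$, see~\cite{LTWZ13,Has17}. For general trees the known bounds are much larger. The proof in~\cite{BHLMT17} builds on Merker's decompositions into homomorphic copies~\cite{Mer17} and gives a factorial bound. Hasanvand~\cite{Has22} showed that edge-connectivity $O(m)$ suffices when the minimum degree is at least $2^{O(m)}$, so that $k_T\le 2^{O(m)}$. For paths, Klimo\v{s}ov\'a and Thomass\'e~\cite{KT19} showed that edge-connectivity 3 suffices when the minimum degree is large.

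We replace the exponential bound by a polynomial one of degree less than two.

\begin{theorem}\label{thm:result}
There is a constant $C$ such that $k_T\le Cm^{3/2}\log^3m$ for every tree $T$ on $m\ge2$ edges.
\end{theorem}

We expect $k_T$ to be linear in $m$, and we do not prove this. However, Theorem~\ref{thm:result} passes a natural barrier. The method of~\cite{BHLMT17} forms homomorphic copies of $T$ at random and needs most of them to be injective. By the birthday paradox, this fails in a complete graph of degree much smaller than $m^2$. We use random homomorphic copies only for a subtree of $T$ with roughly $\sqrt m$ edges.

It is convenient to have all degrees of the same order. A \emph{detachment} of $G$ is obtained by replacing each vertex by one or more vertices, among which its incident edges are shared out. We use a special case of a theorem of Nash-Williams.

\begin{theorem}[\cite{NW85}]\label{thm:detach}
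Let $D$ be even and let $G$ be $D$-edge-connected. Write each degree of $G$ as a sum of integers that are at least $D$. Then $G$ has a $D$-edge-connected detachment in which each vertex is replaced by vertices with these degrees.
\end{theorem}

We call a graph \emph{labelled} if its vertices carry labels so that no label occurs twice in a closed neighbourhood. A subgraph is \emph{rainbow} if its vertices have distinct labels. Most of this paper is devoted to the following statement.

\begin{theorem}\label{thm:main}
There are constants $C_1$ and $m_0$ with the following property. Let $T$ be a tree on $m\ge m_0$ edges, and let $D$ be a multiple of $4$ with $C_1m^{3/2}\log^3m\le D\le m^2/2$. Then every $D$-edge-connected labelled graph of maximum degree less than $2D$ and size divisible by $m$ decomposes into rainbow copies of $T$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:result}]
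By Theorem~\ref{thm:BT} we may assume that $m$ is large. Take the least $D$ allowed in Theorem~\ref{thm:main}, and let $G$ be $D$-edge-connected with size divisible by $m$. By Theorem~\ref{thm:detach}, it has a $D$-edge-connected detachment with all degrees in $[D,2D)$. Label each new vertex by the vertex it replaces. As $G$ is simple, this gives a labelled graph, and its rainbow copies of $T$ correspond to copies of $T$ in $G$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\section{Definitions and sketch of proof}\label{sec:sketch}

Throughout, $m$ is large, $L=\log m$, and the constants hidden by $O(\cdot)$ are absolute. We often use the following fact. \emph{In a labelled graph of minimum degree at least $M$, every vertex is the root of a rainbow copy of any given rooted tree with at most $M$ edges.} Indeed, when we attach a new vertex, at most $M-1$ neighbours of its parent have a label that is already in use.

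A \emph{tail} of $T$ is a subtree $P$ with a root $r$ such that the other edges of $T$ form a subtree meeting $P$ only in $r$. We call this second subtree the \emph{body} of $P$, and root it at $r$ too.

The proof has four steps. We first set aside many bodies at every vertex. We then remove copies of $T$ until the number of remaining edges is exactly what these bodies lack, both in total and at each vertex of a suitable orientation. In the last two steps we cut the remaining edges into tails with the right roots. The four lemmas left unproved here are proved in Sections~\ref{sec:absorb} to~\ref{sec:repair}, and they are combined at the end of Section~\ref{sec:repair}.

\subsection*{Step 1: Placing the absorbers}

Absorbers are a standard tool for decompositions of dense graphs, see for example~\cite{BKLO16}. Ours are trees, so they do not rely on short cycles in the host graph.

\begin{definition}
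Let $P$ be a tail with $k$ edges. Take $x+k$ copies of its body and $k$ copies of $P$, and identify all their roots. A rainbow copy of the resulting tree with root $v$ is a \textbf{$(P,x)$-absorber} at $v$. It has $(x+k)m-xk$ edges.
\end{definition}

\begin{lemma}\label{lem:absorb}
The edge-disjoint union of a $(P,x)$-absorber at $v$ and any $x$ rainbow copies of $P$ rooted at $v$ decomposes into rainbow copies of $T$.
\end{lemma}

\begin{proof}
Apart from the label of $v$, each of the $x$ copies has $k$ labels, and each label lies in at most one body. We treat these copies in turn. At least $k+1$ bodies are unused each time, so one of them completes the copy to a rainbow copy of $T$. The last $k$ bodies are completed by the absorber's own copies of $P$.
\end{proof}

\begin{lemma}\label{lem:place}
Let $G$ be a labelled graph of minimum degree at least $6M$. For each vertex $v$, let $T_v$ be a rooted tree with at most $M$ edges. Then $G$ contains edge-disjoint rainbow copies of all the trees $T_v$, with $T_v$ rooted at $v$.
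\end{lemma}

In Step 2 each vertex will be left with roughly $m$ edges to absorb, so we need $xk\approx m$. The absorber has about $(x+k)m$ edges. The best choice is therefore $x\approx k\approx\sqrt m$, which explains the exponent $3/2$.

Root $T$ anywhere, and let $r$ be a lowest vertex with at least $k_0=\lceil\sqrt m/L^2\rceil$ edges below it. Each branch below $r$ has at most $k_0$ edges, so a union of some of them has between $k_0$ and $2k_0$ edges. From now on $P$ is this tail, $k$ is its size, and $g=m/(5k)$. Thus
\begin{equation}\label{eq:par}
\sqrt m/L^2\le k\le 3\sqrt m/L^2\qquad\text{and}\qquad k/g=O(L^{-4}).
\end{equation}

\subsection*{Step 2: Trimming the remainder}

Removing copies of $T$ greedily leaves a graph that can be oriented with out-degrees less than $m$. We have no further control over these out-degrees, whereas the absorbers need exact numbers. Two reserved graphs make up the difference.

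\begin{lemma}\label{lem:trim}
Let $R$ and $F$ be edge-disjoint graphs on a vertex set $V$, both with all degrees even. Suppose that $R$ is labelled and has minimum degree at least $50m$, and that $F$ is $24m$-edge-connected. Let $a:V\to\{0,\dots,m\}$ be such that $m$ divides $a(V)$. Then we can delete edge-disjoint rainbow copies of $T$ from $R$ so that the rest of $R\cup F$ has an orientation in which each vertex $v$ has out-degree $\frac12d_{R\cup F}(v)-a(v)$.
\end{lemma}

\subsection*{Step 3: Finding a well-spread colouring}

Let $P_A$ and $P_B$ be the two vertex classes of $P$, with $r\in P_A$. Let $c_t$ be the degree of $t$ in $P$, so that $\sum_{t\in P_B}c_t=k$. Consider an orientation of a labelled graph whose arcs are coloured by the edges of $P$. A \emph{node} is a pair $\nu=(v,t)$ consisting of a vertex $v$ of the graph and a vertex $t$ of $P$. For an edge $e$ at $t$, the \emph{$e$-arcs} of $\nu$ are the arcs of colour $e$ leaving $v$ if $t\in P_A$, and those entering $v$ if $t\in P_B$. Following~\cite{Mer17}, we call the colouring \emph{equitable} if for each node $\nu$ the number of its $e$-arcs does not depend on $e$. We denote this number by $n(\nu)$.

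A \emph{trace} is a map $\varphi$ from $V(P)$ to the graph such that, for each edge $st$ with $s\in P_A$, there is an arc of colour $st$ from $\varphi(s)$ to $\varphi(t)$. It \emph{passes through} the nodes $(\varphi(t),t)$. The \emph{random trace from} $(v,t)$ starts with $\varphi(t)=v$ and grows away from $t$. For each new edge $e$ it picks one of the $e$-arcs of the node already reached, uniformly and independently.

Some arcs will be declared \emph{exceptional}. A trace is \emph{clean on} a subtree $Q$ of $P$ if it gives distinct labels to the vertices of $Q$ and maps no edge of $Q$ to an exceptional arc. It is \emph{clean} if it is clean on $P$.

\begin{definition}
An equitable colouring is \textbf{$K$-spread} if, for some choice of exceptional arcs, every node $\nu=(v,t)$ satisfies $g\le n(\nu)\le m^2$ and the random trace from $\nu$ has the following properties.
\begin{enumerate}
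\item[(S1)] For each label $u$ other than that of $v$, the probability that it is clean and contains $u$ is at most $K/g$.
\item[(S2)] For each subtree $Q$ containing $t$, the probability that it is not clean on $Q$ is at most $K|E(Q)|L^2/g$.
\end{enumerate}
\end{definition}

To obtain such a colouring we reserve some edges in advance. Fix a partition of the vertices into sets $X_1$ and $X_2$. A \emph{tour} is a connected spanning subgraph with all degrees even, maximum degree $O(L)$, and all edges between $X_1$ and $X_2$. A \emph{frame} consists of the following edge-disjoint oriented tours:
\begin{itemize}
\item for each $t\in P_B$ and $i\in\{1,2\}$, a family of $2c_t$ \emph{selector tours}, all of whose edges are directed towards $X_i$;
\item $2m$ further tours, each with an Eulerian orientation.
\end{itemize}
Let $2p(v)$ be the number of arcs of selector tours leaving $v$. Note that $p(v)=O(kL)$.

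\begin{lemma}\label{lem:colour}
There is an absolute constant $K$ for which the following holds. Let $H$ be an orientation of a labelled graph of maximum degree at most $m^2$, and suppose that $H$ contains a frame. Write $d_H^+(v)=kx(v)+y(v)$, with integers $x(v)$ and $y(v)$ such that $k\le y(v)-p(v)<2k$. Then we can delete exactly $y(v)$ arcs leaving each vertex $v$ so that the rest has a $K$-spread colouring, in which $n(v,r)=x(v)$.
\end{lemma}

The deleted arcs will be taken by a second family of absorbers, whose tail is a single edge.

\subsection*{Step 4: Repairing the traces}

As in~\cite{BHLMT17}, we group the arcs at each node at random, and then repair the traces with a repeated label by switching them with clean traces. There the repair takes one round for each edge of the tree, and each round costs a constant factor. Here each switch confines the repeated labels to a subtree that is smaller by a constant factor, so $O(L)$ rounds suffice. Moreover, their costs are only added.

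\begin{lemma}\label{lem:repair}
Fix $K$ and let $m$ be large. An oriented labelled graph with a $K$-spread colouring decomposes into rainbow copies of $P$, exactly $n(v,r)$ of which are rooted at each vertex $v$.
\end{lemma}

\section{Placing the absorbers}\label{sec:absorb}

We use Haxell's extension of Hall's theorem.

\begin{proposition}[\cite{Hax95}]\label{prop:haxell}
Let $(\mathcal F_v)_{v\in V}$ be families of sets of size at most $M$. Suppose that for every non-empty $U\subseteq V$, no set of at most $(2M-1)(|U|-1)$ elements meets all members of $\bigcup_{v\in U}\mathcal F_v$. Then one can choose pairwise disjoint sets, one from each family.
\end{proposition}

\begin{proof}[Proof of Lemma~\ref{lem:place}]
Let $\mathcal F_v$ consist of the edge sets of the rainbow copies of $T_v$ rooted at $v$. Suppose that $U\neq\emptyset$ and that a set $Z$ of fewer than $2M|U|$ edges meets all members of $\bigcup_{v\in U}\mathcal F_v$. Starting from $G-Z$, delete vertices of degree less than $M$ for as long as possible, and let $W$ be the set of deleted vertices. Every surviving vertex $v$ is the root of a rainbow copy of $T_v$ avoiding $Z$, so $U\subseteq W$. The number of edges of $G$ meeting $W$ is at most $|Z|+(M-1)|W|<3M|W|$. This contradicts the minimum degree of $G$, so Proposition~\ref{prop:haxell} applies.
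\end{proof}

\section{Trimming the remainder}\label{sec:trim}

A \emph{flow} is a real function $f$ on ordered pairs of adjacent vertices with $f(u,v)=-f(v,u)$. We put $\partial f(v)=\sum_uf(v,u)$. By the max-flow min-cut theorem, if $c$ and $\sigma$ are integral and $\sigma(S)\ge-c\,d(S)$ for all vertex sets $S$, then there is an integer flow with $|f|\le c$ and $\partial f\le\sigma$. We also need Hasanvand's refinement of the theorems on modulo orientations in~\cite{Tho12,LTWZ13}.

\begin{proposition}[\cite{Has17}]\label{prop:mod}
Let $G$ be a loopless $(3c-3)$-edge-connected multigraph, and let $b:V(G)\to\mathbb Z$ satisfy $b(V(G))\equiv|E(G)|\pmod c$. Then $G$ has an orientation with $d^+(v)\equiv b(v)\pmod c$ and $|d^+(v)-d(v)/2|<c$ for every $v$.
\end{proposition}

\begin{proof}[Proof of Lemma~\ref{lem:trim}]
It suffices to find a union $J$ of edge-disjoint rainbow copies of $T$ in $R$, and a flow $f$ on the other edges of $R\cup F$, such that
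\begin{equation}\label{eq:goal}
|f|\le4\qquad\text{and}\qquad 8a=4d_J+\partial f .
\end{equation}
Indeed, let each remaining edge $uv$ give weight $\frac12-\frac18f(u,v)$ to $u$ and the rest of its unit weight to $v$. Then each vertex $v$ receives the integer $\frac12d_{R\cup F}(v)-a(v)$. By the integrality of bipartite transportation problems, some orientation has these out-degrees.

We first achieve~\eqref{eq:goal} up to small errors that lie in highly connected subgraphs.

\medskip\noindent\textbf{Claim 1.} \emph{Let $H$ be a labelled graph and let $\sigma:V(H)\to\mathbb Z$ satisfy
\begin{enumerate}
\item[(i)] $\sigma(v)\le d_H(v)-42m$ for every vertex $v$, and
\item[(ii)] $\sigma(S)\ge-2d_H(S)$ for every vertex set $S$.
\end{enumerate}
Then there are a union $J$ of edge-disjoint rainbow copies of $T$ in $H$, an integer flow $f$ on $H-E(J)$ with $|f|\le3$, and vertex-disjoint $9m$-edge-connected subgraphs $Z_i$ of $H-E(J)$, each with at least two vertices, with the following property. The \emph{residue} $\rho=\sigma-4d_J-\partial f$ is non-negative, vanishes outside the $Z_i$, and has total less than $8m$ on each $Z_i$.}

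\medskip\noindent\emph{Proof of Claim 1.}
We use induction on $|V(H)|+|E(H)|$, the empty graph being trivial. Conditions (i) and (ii) give
\begin{equation}\label{eq:dense}
2e_H(Y)+3d_H(Y)\ge42m|Y|\qquad\text{for all }Y\subseteq V(H).
\end{equation}
Choose a non-empty set $S$ minimising $\beta(S)=\sigma(S)+2d_H(S)$.

Suppose that $\beta(S)\ge8m$. By~\eqref{eq:dense} with $Y=V(H)$, some subgraph of $H$ has minimum degree at least $m$, so $H$ contains a rainbow copy $J_0$ of $T$. Replace $H$ by $H-E(J_0)$ and $\sigma$ by $\sigma-4d_{J_0}$. This preserves (i). It lowers each $\beta(Y)$ by $8e_{J_0}(Y)+6d_{J_0}(Y)\le8m$, so it preserves (ii). We are done by induction.

Now suppose that $\beta(S)<8m$, and let $U=V(H)\setminus S$. Send two units along every edge from $U$ to $S$. For $Y\subseteq S$, condition (ii) says that $\sigma(Y)+2e(Y,U)\ge-2d_{H[S]}(Y)$, where $e(Y,U)$ counts the edges between $Y$ and $U$. Hence we can extend the flow to $H[S]$, with integer values and $|f|\le2$, so that the residue $\sigma-\partial f$ is non-negative on $S$. Its total on $S$ is $\beta(S)$.

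Take a maximal family of vertex-disjoint $9m$-edge-connected subgraphs of $H[S]$, each with at least two vertices. Let $S_0$ be the set of vertices of $S$ outside them. Splitting repeatedly along small cuts shows that $e_H(Y)\le9m|Y|$ for all $Y\subseteq S_0$. So by~\eqref{eq:dense}, every non-empty $Y\subseteq S_0$ has $d_H(Y)\ge8m$. By Menger's theorem we can send the residue on $S_0$, one unit at a time, along edge-disjoint paths that stop as soon as they leave $S_0$. After this we have $|f|\le3$, and the residue on $S$ lies in the chosen subgraphs and has total less than $8m$. Each edge from $U$ to $S$ now carries one or two units.

For $v\in U$, let $\sigma'(v)$ be $\sigma(v)$ minus the flow from $v$ to $S$. Every edge to $S$ carries at least one unit, so $H[U]$ and $\sigma'$ satisfy (i). Every such edge carries at most two units, so for $Y\subseteq U$ we have
$$\sigma'(Y)+2d_{H[U]}(Y)\ge\sigma(Y)-2e(Y,S)+2d_{H[U]}(Y)=\beta(S\cup Y)-\beta(S)\ge0 .$$
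Thus (ii) holds as well. Applying induction to $H[U]$ and $\sigma'$ proves the claim.

\medskip
Apply Claim 1 to $R$ and $\sigma=8a$. Let $\rho_i$ be the total residue on $Z_i$, and fix a vertex $z_i$ of $Z_i$. The sum $\sum_i\rho_i=8a(V)-8|E(J)|$ is divisible by $8m$. Proposition~\ref{prop:mod} with $c=8m$ therefore gives an orientation of $F$ in which $\delta(v)=d_F^+(v)-d_F(v)/2$ equals $\rho_i$ or $\rho_i-8m$ at each $z_i$, and equals $0$ at all other vertices. Send half a unit along each arc of $F$. This subtracts $\delta$ from the residue. The total residue on each $Z_i$ is now $0$ or $8m$, and its positive values on $Z_i$ sum to at most $8m$.

Whenever the total is $8m$, add to $J$ a rainbow copy of $T$ in $Z_i$, and discard the flow on its edges. Since $|f|\le3$, this does not increase the residue at any vertex, and it brings the total on $Z_i$ to $0$. What remains of each $Z_i$ is $8m$-edge-connected. So a further flow inside $Z_i$, of at most one unit per edge, cancels the residue. We obtain~\eqref{eq:goal}.
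\end{proof}

\section{Finding a well-spread colouring}\label{sec:colour}

We colour in two stages. Each arc first receives a random \emph{type} $t\in P_B$, and the arcs of type $t$ are then shared among the $c_t$ edges of $P$ at $t$. The first stage uses the Local Lemma in the following form, see~\cite{MR02}.

\begin{proposition}[Local Lemma]\label{prop:LLL}
Consider finitely many events, each determined by some of a family of independent random variables. Suppose that for each event, the probabilities of all events sharing a variable with it, itself included, sum to at most $1/8$. Then with positive probability none of the events occurs.
\end{proposition}

The second stage must respect the degrees exactly. We use iterated rounding in the manner of Beck and Fiala~\cite{BF81}, guided by exponential potentials similar to those in~\cite{LRR17}. Having a separate potential at each vertex makes the error independent of the order of the graph.

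\begin{lemma}\label{lem:split}
Let $\Gamma$ be a bipartite graph with all degrees divisible by $c$, where $c\le m$. At each vertex $v$, let at most $m^6$ sets of edges incident with $v$ be given. Then the edges of $\Gamma$ can be coloured with $c$ colours so that each colour occurs $d(v)/c$ times at each vertex $v$, and $O(|Y|/c+L^2)$ times in each given set $Y$.
\end{lemma}

\begin{proof}
Suppose that $c\ge2$, and put $\theta=\lfloor c/2\rfloor/c$ and $\eta=1/L$. We show that some subgraph with degrees $\theta d(v)$ contains $\theta|Y|\pm(\eta|Y|+O(L^2))$ edges of each given set $Y$. The lemma then follows by treating this subgraph and its complement recursively. Indeed, the recursion has depth at most $2L$, and both $\theta$ and $1-\theta$ lie in $[1/3,2/3]$. So the multiplicative errors amount to at most $(1+3\eta)^{2L}\le e^6$, while each additive error shrinks by a factor of at most $3/4$ at every later step.

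Add the set of all edges at $v$ to the sets given at $v$. Put $\lambda=\eta/8$ and $N=2m^6+2$. For $z\in[0,1]^{E(\Gamma)}$ define
$$h_{Y,\pm}(z)=\sum_{e\in Y}\bigl(\pm(z_e-\theta)-\eta z_e^2\bigr),\qquad \Phi_v(z)=\sum_{Y,\pm}\exp\bigl(\lambda h_{Y,\pm}(z)\bigr),$$
where $Y$ ranges over the sets given at $v$. An edge is \emph{floating} if $0<z_e<1$, and a vertex is \emph{active} if it meets at least eight floating edges. We start with $z_e=\theta$ for all $e$, so that $\Phi_v\le N$ for all $v$.

Suppose that the current vector has a floating edge. Consider the vectors in $[0,1]^{E(\Gamma)}$ that agree with it on its non-floating edges, have sum $\theta d(v)$ at each vertex $v$, and satisfy $\Phi_v\le N$ at each of its active vertices. Move to such a vector $z$ with $\sum z_e^2$ maximum. We claim that the number of floating edges drops.

Suppose not, and consider directions $\xi$ supported on the floating edges. Let $v$ be an active vertex with $j$ floating edges, and put $W_{Y,\pm}=\exp(\lambda h_{Y,\pm}(z))$. The second derivative of $\Phi_v$ in direction $\xi$ is $\lambda^2q_1(\xi)-2\lambda\eta q_0(\xi)$, where
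$$q_1(\xi)=\sum_{Y,\pm}W_{Y,\pm}(\nabla h_{Y,\pm}\cdot\xi)^2,\qquad q_0(\xi)=\sum_{Y,\pm}W_{Y,\pm}\sum_{e\in Y}\xi_e^2 .$$
View these as forms in the $j$ floating coordinates at $v$. The form $q_0$ is diagonal and positive definite, and each diagonal entry of $q_1$ is at most four times that of $q_0$. So at most $j/4$ eigenvalues of $q_1$ relative to $q_0$ are $16$ or more. As $16\lambda^2=2\lambda\eta$, the second derivative is negative definite on a subspace of codimension at most $j/4$. We require the restriction of $\xi$ to lie in this subspace, to be orthogonal to $\nabla\Phi_v$, and to have sum zero. These are at most $j/4+2\le j/2$ linear conditions.

An inactive vertex that meets a floating edge meets at least two, because $\theta d(v)$ is an integer. There we only require $\xi$ to have sum zero. In total there are at most as many conditions as floating edges, and the conditions on the sums are linearly dependent since $\Gamma$ is bipartite. So some $\xi\ne0$ satisfies them all. For small $\varepsilon>0$, both vectors $z\pm\varepsilon\xi$ were candidates for $z$, and one has a larger sum of squares. This contradiction proves the claim.

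The process ends with a $0$--$1$ vector. At the first moment when $v$ is inactive we have $\Phi_v\le N$, so $|\sum_{e\in Y}(z_e-\theta)|\le\eta|Y|+\lambda^{-1}\log N$ for each set $Y$ at $v$. Later steps change this sum by at most seven, and $\lambda^{-1}\log N=O(L^2)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:colour}]
Follow an Euler circuit of each selector tour for $(t,i)$. At every visit to a vertex outside $X_i$, pair the two edges used. Both arcs of a pair leave that vertex. Joining the two heads of each pair gives a loopless multigraph $M_{t,i}$ on $X_i$. It is a union of $2c_t$ spanning closed trails, so it is $4c_t$-edge-connected. (The use of such pairs to adjust degrees goes back to~\cite{Tho13,Mer17}.) Let $p_t(v)$ be the number of pairs for $t$ leaving $v$. Then $p_t(v)=O(c_tL)$ and $p(v)=\sum_tp_t(v)$.

At each vertex $v$, choose $y(v)-p(v)$ \emph{spare} arcs leaving $v$, taken from the first $m$ of the $2m$ further tours. The arcs that are neither spare nor in a selector tour are \emph{ordinary}. Let $o^+(v)$ and $o^-(v)$ be the numbers of ordinary arcs leaving and entering $v$. Both are at least $m$, and $o^+(v)=kx(v)-p(v)$. In particular $x(v)\ge m/k$, so $p_t(v)\le c_tx(v)/2$.

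Independently for each $v$, assign types to the ordinary arcs leaving $v$ uniformly at random, subject to exactly $c_tx(v)-p_t(v)$ of them getting type $t$. An arc gets type $t$ with probability between $c_t/(2k)$ and $2c_t/k$.

For $t,t'\in P_B$ and a label $u$ other than that of $v$, let $Y^+(v,t,t',u)$ be the set of ordinary arcs $(v,w)$ of type $t$ for which an ordinary arc of type $t'$ goes from a vertex labelled $u$ to $w$. Define $Y^-(v,t,t',u)$ in the same way, with the directions of both arcs reversed.

\medskip\noindent\textbf{Claim 2.} \emph{The types can be chosen so that, for all $v,t,t'$ and $u$,
\begin{enumerate}
\item[(i)] at least $c_to^-(v)/(4k)$ ordinary arcs of type $t$ enter $v$, and
\item[(ii)] $|Y^\pm(v,t,t',u)|\le48c_tc_{t'}o^\pm(v)/k^2+L^2$.
\end{enumerate}}

\noindent\emph{Proof of Claim 2.}
The arcs entering $v$ get independent types, so (i) fails with probability at most $e^{-m/(16k)}$ by Chernoff's bound.

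For (ii), recall that each $w$ has at most one neighbour labelled $u$. So each arc at $v$ determines at most one path of length two to be tested, and these paths are arc-disjoint. Any $j$ of them all get the required types with probability at most $(8c_tc_{t'}/k^2)^j$. For $Y^+$, this holds because all the tested arcs leaving any one vertex require the same type, and the types are drawn without replacement. For $Y^-$, the paths are independent, and the two arcs of a path get given types with at most twice the product of the separate probabilities. Put $\mu=8c_tc_{t'}o^\pm(v)/k^2$ and $j=\lceil6\mu+L^2\rceil$. Then (ii) fails with probability at most $(e\mu/j)^j\le2^{-L^2}$.

Each vertex $v$ has at most $m^6$ non-trivial bad events, and they depend only on choices made within distance two of $v$. So each event shares a variable with $m^{O(1)}$ others, and the Local Lemma proves the claim.

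\medskip
We fix these types and the sets $Y^\pm$. Next we make the number of arcs of type $t$ entering each vertex divisible by $c_t$.

For each $t$ and $i$, remove the type from fewer than $c_t$ arcs of type $t$ inside $X_i$, so that the number of such arcs becomes divisible by $c_t$. Whenever an arc leaving $v$ loses type $t$, give type $t$ to an unused spare arc leaving $v$. At most $k$ spare arcs are needed at each vertex, and all of them join $X_1$ and $X_2$.

We shall give type $t$ to exactly one arc of each pair for $t$. Whatever choices we make, $c_tx(v)$ arcs of type $t$ will then leave each $v$. The number of arcs of type $t$ with head in $X_i$ equals the number leaving vertices of $X_{3-i}$, minus the number inside $X_{3-i}$, plus the number inside $X_i$. It will therefore be divisible by $c_t$. Now let an orientation of $M_{t,i}$ select, from each pair, the arc whose head is the initial vertex of the corresponding edge. By Proposition~\ref{prop:mod} with $c=c_t$, some orientation makes the number of arcs of type $t$ entering each vertex of $X_i$ divisible by $c_t$.

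Delete the arcs without a type. Exactly $y(v)$ of them leave each $v$. Declare the remaining arcs that are not ordinary to be exceptional. Each vertex meets $O(c_tL)$ exceptional arcs of type $t$.

Split each vertex into two, one for its outgoing arcs and one for its incoming arcs. The arcs of type $t$ then form a bipartite graph with all degrees divisible by $c_t$. Colour them with the $c_t$ edges of $P$ at $t$, by Lemma~\ref{lem:split}. The given sets are the surviving parts of the sets $Y^\pm(v,t,t',u)$, together with the set of exceptional arcs at each vertex. The result is an equitable colouring with $n(v,s)=x(v)$ for all $s\in P_A$. By Claim 2(i), we have $n(v,t)\ge o^-(v)/(4k)-1$ for $t\in P_B$. Hence
\begin{equation}\label{eq:n}
n(v,s)\ge\frac{o^+(v)}{5k}\ge g\quad(s\in P_A),\qquad n(v,t)\ge\frac{o^-(v)}{5k}\ge g\quad(t\in P_B).
\end{equation}
Each node has $O(L^2)$ exceptional arcs of each colour. By Claim 2(ii), each colour occurs $O(c_{t'}o^\pm(v)/k^2+L^2)$ times in $Y^\pm(v,t,t',u)$.

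For adjacent vertices $s,t$ of $P$, let $\omega(s,t)=c_t$ if $t\in P_B$. If $t\in P_A$, let $\omega(s,t)$ be the sum of $c_{t'}$ over the neighbours $t'\ne s$ of $t$.

\medskip\noindent\textbf{Claim 3.} \emph{Let $u$ be a label and let $\varphi$ be the random trace from $(v,s)$. The probability that, for some neighbour $t'\ne s$ of $t$, the path $stt'$ is mapped to two ordinary arcs and $\varphi(t')$ has label $u$ is $O(\omega(s,t)/(kg))$.}

\medskip\noindent\emph{Proof of Claim 3.}
A trace never repeats a label on a path with at most two edges, so we may assume that $u$ is not the label of $v$. If $t\in P_B$, the first arc must lie in $Y^+(v,t,t,u)$. By~\eqref{eq:n} and~\eqref{eq:par}, this has probability $O(c_t/k+L^2/g)=O(c_t/k)$. Given the first arc, $\varphi(t)$ has only one neighbour labelled $u$. The arc to it has a single colour and is picked with probability at most $1/g$. If $t\in P_A$, the same argument with $Y^-(v,s,t',u)$ gives $O(c_{t'}/(kg))$ for each $t'$. This proves the claim.

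\medskip
Finally, consider the random trace from a node $(v,t_0)$. Root $P$ at $t_0$ and write $t^*$ for the parent of $t$. We have $\sum_{t\ne t_0}\omega(t^*,t)\le2k$.

A given label appears at a child of $t_0$ with probability at most $1/g$. For deeper vertices, apply Claim 3 to each pair $(t^*,t)$ after conditioning on the image of $t^*$. The bounds sum to $O(1/g)$, which proves (S1).

For (S2), each edge of $Q$ is mapped to an exceptional arc with probability $O(L^2/g)$. Suppose that this happens for no edge of $Q$, but two vertices of $Q$ get the same label. They are at distance at least three, so one of them, say $b$, is at distance at least two from their lowest common ancestor. Thus the other one, say $b'$, is neither $t=b^*$ nor a descendant of $t$. For fixed $b'$ and $t$, condition on the trace outside $t$ and its descendants. This determines the label of $b'$ and the image of $t^*$, so Claim 3 applies. Summing over $t$ and over $b'\in V(Q)$ gives $O(|V(Q)|/g)$. This proves (S2).
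\end{proof}

\section{Repairing the traces}\label{sec:repair}

Every tree with $q\ge2$ edges is the union of two subtrees that share exactly one vertex and have at most $2q/3$ edges each. To see this, group the branches at a centroid. Starting from $P$, split repeatedly in this way until only single edges remain, and call all the subtrees obtained \emph{blocks}. The \emph{level} of a block is the number of splits that led to it. There are fewer than $2k$ blocks, and blocks of the same level are edge-disjoint. Put $\ell=\lceil\log_{3/2}k\rceil=O(L)$. A block of level $\ell$ has at most one edge.

\begin{proof}[Proof of Lemma~\ref{lem:repair}]
In this proof the hidden constants may depend on $K$. In any decomposition of the arcs into traces, exactly $n(\nu)$ traces pass through each node $\nu$. So it suffices to find one in which all traces are rainbow.

\medskip\noindent\textbf{Claim 4.} \emph{There is a decomposition $\mathcal T$ into traces such that every node $\nu=(v,t)$ has the following properties.
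\begin{enumerate}
\item[(i)] Each label other than that of $v$ lies in $O(n(\nu)L/g)$ clean members of $\mathcal T$ through $\nu$.
\item[(ii)] For each block $Q$ containing $t$, only $O(n(\nu)|E(Q)|L^2/g)$ members of $\mathcal T$ through $\nu$ are not clean on $Q$.
\end{enumerate}}

\noindent\emph{Proof of Claim 4.}
Give each node $\nu=(v,t)$ a set of $n(\nu)$ \emph{slots}. For each edge $e$ at $t$, choose a uniformly random bijection between these slots and the $e$-arcs of $\nu$, all choices being independent. Each arc now joins two slots, and the resulting components form a decomposition into traces.

A \emph{route} is a trace together with a slot at each of its nodes. Its \emph{weight} is the product of $n(v,t)^{-c_t}$ over these nodes $(v,t)$. Among the routes through a given slot of $\nu$, those with a given trace have total weight equal to the probability of that trace as the random trace from $\nu$. Put $j=\lceil100L\rceil$. A route prescribes $2k$ values of the bijections, and $(1-j/g)^{-2k}\le2$ by~\eqref{eq:par}. So the probability that $j$ given routes with no common slot all occur is at most $2^j$ times the product of their weights.

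Each label in (i) and each block in (ii) defines a \emph{test} at $\nu$, namely the set of traces to be counted. Let $\pi$ be the bound on its probability given by (S1) or (S2), and note that $\pi<1$. For this test, divide the slots of $\nu$ into at most $2\pi n(\nu)/L+1$ groups of size at most $L/\pi$. The routes that belong to the test and use a given group have total weight at most $L$. For every set of $j$ such routes with no common slot, we define the bad event that they all occur. If no bad event occurs, then the test contains $O(\pi n(\nu)+L)$ members of the decomposition. As $n(\nu)\ge g$, this gives (i) and (ii).

Fix a node $\nu'$, and sum the probabilities of the bad events having a route through $\nu'$. The routes through $\nu'$ have total weight at most $m^2$. Each belongs to at most $3k(k+1)\le m$ tests, counted over all its nodes, and the route and the test determine the group. So the sum is at most
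$$2m^3\cdot\frac{(2L)^{j-1}}{(j-1)!}\le2m^3\Bigl(\frac{2eL}{j-1}\Bigr)^{j-1}\le m^{-90}.$$
A bad event depends only on the bijections at its nodes, of which there are at most $j(k+1)\le m$. The Local Lemma now proves the claim.

\medskip
By Claim 4(ii) with $Q=P$, at least half of the members of $\mathcal T$ through each node are clean. Give each clean member an independent uniformly random \emph{class} in $\{0,\dots,\ell-1\}$. The probability that a given class has fewer than $n(\nu)/(4\ell)$ members through $\nu$ is at most $e^{-g/(16\ell)}$. Each such event shares a variable with $m^{O(1)}$ others. By the Local Lemma, we may assume that none of them occurs.

We now modify the decomposition in rounds $i=0,\dots,\ell-1$. At the start of round $i$, the following will hold.
\begin{itemize}
\item All clean members of $\mathcal T$ of class at least $i$ are still present.
\item Every trace $\varphi$ that is not rainbow has an associated block $Q$ of level $i$. Any two vertices of $P$ to which $\varphi$ gives the same label lie in $Q$, and $\varphi$ agrees on $Q$ with a member of $\mathcal T$.
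\end{itemize}
Initially we take $Q=P$. Once these properties hold for $i=\ell$, all traces are rainbow, since a single edge cannot repeat a label.

Consider round $i$. Let $\varphi$ be a trace that is not rainbow, and let its block $Q$ be split into $Q'$ and $Q''$ at the vertex $t_Q$. Put $v=\varphi(t_Q)$ and $\nu=(v,t_Q)$. A \emph{partner} of $\varphi$ is a clean member of $\mathcal T$ of class $i$ that passes through $\nu$ and shares no label with $\varphi$ except that of $v$. By Claim 4(i) and~\eqref{eq:par}, the other labels of $\varphi$ exclude only $O(n(\nu)kL/g)=O(n(\nu)/L^3)$ candidates. So $\varphi$ has at least $n(\nu)/(8\ell)$ partners.

Let each such $\varphi$ spread a unit of weight evenly over its partners. Traces with block $Q$ agree on $Q$ with distinct members of $\mathcal T$ that are not clean on $Q$. By Claim 4(ii), only $O(n(\nu)|E(Q)|L^2/g)$ of them pass through a given node $\nu=(v,t_Q)$. Summing over the blocks of level $i$, we see that each member of $\mathcal T$ receives weight at most
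$$\sum_Q O\bigl(\ell\,|E(Q)|L^2/g\bigr)=O(kL^3/g)=O(1/L)<1 .$$
By Hall's theorem, we can give distinct partners to all traces that are not rainbow.

Let $\psi$ be the partner of $\varphi$. Write $P=P'\cup P''$, where $P'$ is the union of the branches at $t_Q$ that contain an edge of $Q'$, and $P''$ is the union of the other branches. Then $Q\cap P'=Q'$ and $Q\cap P''=Q''$. Replace $\varphi$ and $\psi$ by the traces
$$\varphi|_{P'}\cup\psi|_{P''}\qquad\text{and}\qquad\psi|_{P'}\cup\varphi|_{P''}.$$
The trace $\psi$ is rainbow, and the only label it shares with $\varphi$ is the one at $t_Q$. So the first new trace can repeat a label only within $Q'$, and the second only within $Q''$. We associate these blocks with them. Both properties now hold for $i+1$, which completes the proof.
\end{proof}

It remains to put the four steps together. For this we need spanning trees of small degree, which are provided by a theorem of H\"orsch.

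\begin{proposition}[\cite{Hor21}]\label{prop:trees}
If a graph has $j\ge2$ edge-disjoint spanning trees, then it has $j$ edge-disjoint spanning trees whose degrees at any one vertex differ by $O(\log j)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ be the given graph and let $(X_1,X_2)$ be a maximum cut. This cut contains at least half of the edges of every other cut, so its edges form a $D/2$-edge-connected spanning subgraph. By the theorem of Tutte and Nash-Williams, this subgraph has $D/4$ edge-disjoint spanning trees. As the degrees of $G$ are less than $2D$, Proposition~\ref{prop:trees} allows us to assume that each tree has maximum degree $O(L)$. Any two of the trees contain a tour: add to the first tree a subforest of the second that has the same vertices of odd degree.

We use $2m+4k$ edge-disjoint tours to build a frame. We let $R$ be the union of $25m$ more tours and $F$ the union of $12m$ more. Tours are 2-edge-connected, so $R$ and $F$ satisfy the hypotheses of Lemma~\ref{lem:trim}. Let $b(v)$ be the out-degree of $v$ in the frame plus $\frac12d_{R\cup F}(v)$. Then $b(v)=O(mL)$, and the tours have $b(V)$ edges in total, where $V=V(G)$. Write
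$$b(v)=kx(v)+y(v),\qquad k\le y(v)-p(v)<2k .$$
By~\eqref{eq:par}, both $x(v)$ and $y(v)$ are positive and $O(\sqrt m\,L^3)$.

Let $P_1$ be a tail consisting of a single pendant edge of $T$. A $(P,x(v))$-absorber and a $(P_1,y(v))$-absorber together have $O(m^{3/2}L^3)$ edges, which is at most $\lfloor D/12\rfloor$ if $C_1$ is large. After the tours are deleted, $G$ still has minimum degree at least $D/2$. So by Lemma~\ref{lem:place} we can place both absorbers at every vertex, edge-disjointly and avoiding the tours.

The two absorbers at $v$ have $-b(v)$ edges modulo $m$. Hence the number of edges of $G$ outside the tours and the absorbers is divisible by $m$. Remove rainbow copies of $T$ from these edges for as long as possible. What is left has no subgraph of minimum degree $m$, so it has an orientation with out-degrees $a(v)<m$. Moreover, $m$ divides $a(V)$.

Apply Lemma~\ref{lem:trim} with this function $a$. The edges outside the absorbers and the removed copies of $T$ now form an oriented graph $H$ that contains the frame and has out-degree exactly $b(v)$ at each vertex $v$. By Lemmas~\ref{lem:colour} and~\ref{lem:repair}, we can decompose $H$ so that each vertex $v$ is the root of $x(v)$ rainbow copies of $P$ and $y(v)$ single edges. By Lemma~\ref{lem:absorb}, these pieces and the two absorbers at $v$ decompose into rainbow copies of $T$. Every edge of $G$ now lies in exactly one such copy.
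\end{proof}

\end{document}
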